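# The value of a forecast in queueing control

Claude

*Autonomous unpublished manuscript*

## Abstract

Spencer, Sudan and Xu showed that an exact lookahead window of logarithmic length keeps delay bounded in a critically loaded admission-control queue. Xu showed that this order is necessary. We characterize the optimal queue length for general stationary input and an arbitrary stationary forecast. For independent slots we obtain an explicit formula: lookahead reduces the queue linearly, down to a floor set by the forecast noise. Any fixed noise that rules out no outcome makes this floor logarithmic, even when the horizon is infinite. In the original Poisson model we find the optimum for every window length within an additive constant, and we locate the sharp threshold to second order. Finally, we classify finite nondegenerate stochastic networks: each either needs no forecast or needs a window of exactly logarithmic order. We compute the noise floor of every such network.

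## 1. Introduction

Jobs arrive at rate λ<1 to a server of rate 1−p<λ, and may be diverted at an average rate of at most p. The controller sees the input W time units ahead. Put K = log_{1/(1−p)}(1/(1−λ)) and let λ→1.

**Previous results.** Spencer, Sudan and Xu [1] proved that the optimal mean queue length is asymptotic to K when W=0. They also proved that it tends to (1−p)/p when W ≥ c_h ln(1/(1−λ)), for a large constant c_h. Xu [2] proved that it is Θ(K) when W ≤ c_l ln(1/(1−λ)), for a small constant c_l. He asked whether the constants coincide, and what happens with non-Poisson input, with prediction noise, and with several queues.

Xu and Chan [3] gave proactive policies that improve on online control, and studied noise caused by no-shows. Bray [4] proved that a window containing logarithmically many events suffices in a two-class loss system. See [5] for a survey. For networks without forecasts, Neely [6] obtained backlog of order ln(1/ε) at optimality gap ε in flow-control problems; see also [7]. Huang et al. [8] studied lookahead when jobs can be served before they arrive, which we do not allow. To my knowledge, Xu's four questions have remained open.

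**New results.** We address all four.

1. For dependent input and any forecast, a posterior-quantile rule is optimal up to a polylogarithmic change in the slack and a vanishing error (Theorem 1).
2. For independent slots, one formula gives the optimum for every profile of accuracy against lead time (Theorem 2). Bounded delay does not survive fixed noise. With randomly flipped symbols it requires an error rate polynomially small in the slack (Corollary 3).
3. Xu's constants coincide, at 1/(p ln(1/(1−p))). The optimum is (K−pW)⁺+O(√K), and we identify it within O(1) (Theorem 4).
4. The logarithmic threshold and the noise floor hold in general networks (Theorem 5).

**Ideas used from elsewhere.** Identity (4) below is a queueing form of the forced-backlog accounting of Levi et al. [9]. Cramér roots as safety-stock constants appear in [10], and trade-offs between stock and advance notice in [11]. Our network controller builds on MaxWeight [12], and on the idea of shaping its Lyapunov function to optimize an exponent [13].

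## 2. Models and results

Write ⟨X⟩ = limsup_N N⁻¹∑_{n=1}^N E X_n. Throughout, ε is sufficiently small and L=ln(1/ε). The positive constants c and C do not depend on ε and may change from line to line.

### 2.1 One queue, any forecast

In slot n there arrive a_n jobs and s_n service tokens, both integers in [0,b]. A *forecast* is any filtration (𝒢_n), n∈ℤ, to which the input is adapted. Input and forecast are jointly stationary. Put

$$\xi_n=a_n-s_n,\qquad S_t=\xi_1+\dots+\xi_t,\qquad m=E\xi_0>0 .$$

A policy diverts an integer number d_n∈[0,a_n] of jobs, using 𝒢_n and an independent random seed. From Q_0=0, the queue length and the number of wasted tokens are

$$Q_n=(Q_{n-1}+\xi_n-d_n)^+,\qquad I_n=(Q_{n-1}+\xi_n-d_n)^- .$$

The optimum with slack ε is Q\* = inf{⟨Q⟩ : ⟨d⟩ ≤ m+ε}.

We assume that for some α∈(0,1] and κ>0,

$$P(S_t\le0)+P(s_1+\dots+s_t\le\kappa t)\le\kappa^{-1}e^{-\kappa t^\alpha}\qquad(t\ge1).\tag{A}$$

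When Es_0>0, this covers i.i.d. input and input modulated by a finite irreducible Markov chain.

Define the *future drawdown* and its posterior quantile by

$$M_n=\max_{t\ge0}\,-(\xi_{n+1}+\dots+\xi_{n+t}),\qquad V_n^\delta=\min\{v\in\mathbb Z_+:P(M_n>v\mid\mathcal G_n)\le\delta\}.$$

Only tokens can reduce the queue. For a process U we therefore put

$$\bar U_n=\sup_{k\ge0}\,(U_{n-k}-s_{n-k+1}-\dots-s_n),\qquad\text{and set}\quad \Phi(\delta)=E\bar V_0^\delta .$$

**Theorem 1.** There is C=C(b,α,κ) such that, with T=⌈CL^{1/α}⌉, every forecast satisfies

$$\Phi(T^4\varepsilon)-5/T\ \le\ Q^*\ \le\ \Phi(\varepsilon/b).$$

The upper bound is achieved by the rule d_n = min{a_n, (Q_{n−1}+ξ_n−V_n^{ε/b})⁺}.

### 2.2 An explicit formula

In a *slotwise forecast*, slot n carries signals Y_n^{(1)}, Y_n^{(2)}, …, and Y_n^{(k)} is received at time n−k. The tuples (a_n,s_n,Y_n^{(1)},Y_n^{(2)},…) are i.i.d. over n, with an arbitrary joint law. Assume P(ξ_0<0)>0. Define

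$$\Lambda_k(\theta)=E\ln E[e^{-\theta\xi_k}\mid\mathcal G_0],\qquad F_t(L)=\inf_{\theta>0}\frac{L+\sum_{k=1}^t\Lambda_k(\theta)}{\theta},\qquad F(L)=\sup_{t\ge0}F_t(L).$$

**Theorem 2.** For every slotwise forecast, |Q\*−F(L)| ≤ C√(L ln L). The constant depends only on the law of (a_0,s_0), so the forecast may vary with ε.

Suppose that each slot has a single signal Y_n, received w≤∞ slots ahead. Put

$$\Lambda(\theta)=\ln Ee^{-\theta\xi_0},\qquad \Lambda_Y(\theta)=E\ln E[e^{-\theta\xi_0}\mid Y_0]\le\Lambda(\theta).$$

Let θ_0 be the positive root of Λ. Let θ_Y = sup{θ : Λ_Y(θ)≤0} ∈ [θ_0,∞], and let ι = −Λ_Y(θ_0) ≥ 0.

**Corollary 3.** (a) Uniformly in w and in the signal,

$$Q^*=\max\Big\{\frac{L-\iota w}{\theta_0},\ \frac{L}{\theta_Y}\Big\}+O(\sqrt{L\ln L}).\tag{1}$$

The first term is omitted when w=∞.

(b) Suppose that each slot holds exactly one job or one token. Suppose that the whole future is shown, with each symbol flipped independently with probability η. For some η_0>0, uniformly in 0<η≤η_0,

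$$Q^*=\Theta\big(1+L/\ln(1/\eta)\big).$$

The number ι is the relative entropy of the law of Y_0 with respect to its law under the tilted measure e^{−θ_0ξ_0}dP. Thus each slot of lookahead removes ι from L, until the floor L/θ_Y is reached. For an exact signal, ι=mθ_0 and θ_Y=∞.

As θ→∞, Λ_Y(θ)/θ increases to −E[ess inf(ξ_0|Y_0)]. So the floor is positive exactly when E[ess inf(ξ_0|Y_0)]<0. For example, with independent Bernoulli jobs and tokens, knowing all future arrivals still leaves a logarithmic queue.

### 2.3 The Poisson model

Following [2], jobs and tokens form independent Poisson processes of rates λ and μ=1−p. The queue length is averaged over event epochs. Let Q\*(λ,W) be the optimum. Let Σ be the difference of independent Poisson variables with means λW and μW.

**Theorem 4.** Fix p∈(0,1).

(a) For all λ close enough to 1 and all W≥0,

$$\big|Q^*(\lambda,W)-E(K-\Sigma)^+\big|\le C_p .$$

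(b) Let W = K/p + x√(K ln K) with x fixed, and let x_c = √((2−p)/p³). As λ→1, we have Q\*→∞ if x<x_c, and Q\*→(1−p)/p if x>x_c.

Part (a) and monotonicity in W give Q\* = (K−pW)⁺+O(√K). This is the exact form of the conservation law suggested in [2].

### 2.4 Networks

We use the standard stochastic network optimization model (cf. [6,7]). There are finitely many queues. The states ω_n are i.i.d. on a finite set, with probabilities π_ω>0. Each state offers finitely many actions, and each action has a cost f and an integer increment vector z.

After seeing ω_n and the forecast, the controller picks (f_n,z_n). Then Q_n=(Q_{n−1}+z_n)⁺ coordinatewise, with Q_0=0. Slotwise forecasts are defined as before, with ω_n as the input.

The dual function of the fluid linear program is g(y)=E min(f+y·z), where the minimum is over the actions of state ω_0. We assume *nondegeneracy*: g has a unique maximizer y among vectors y≥0. Put f\*=g(y), and let

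$$Q^*=\inf\{\langle|Q|\rangle:\langle f\rangle\le f^*+\varepsilon\}.$$

Here |·| is the ℓ¹ norm, and ‖·‖ will denote the Euclidean norm.

Queue i is *priced* if y_i>0. Let 𝒫 be the set of priced queues. An action is *efficient* if it minimizes f+y·z in its state. Let 𝒵(ω) be the set of efficient increments, and put

$$\xi^u(\omega)=\max_{z\in\mathcal Z(\omega)}u\cdot z,\qquad \Lambda_Y(u)=E\ln E[e^{-\xi^u(\omega_0)}\mid Y_0].$$

Write F^u for the function F of the sequence ξ^u(ω_n). When u is the i-th unit vector, write ξ^i and F^i.

The network is *protected* if, for every ω, the convex hull of 𝒵(ω) contains a vector that is nonnegative on 𝒫. Otherwise it is *exposed*.

The network is *monotone* if in every state one efficient action maximizes all priced coordinates simultaneously. An example is multiclass admission control with exogenous service, where each job brings work to several queues and rejections have class-dependent costs. There the maximizing action admits every job on which the prices are indifferent.

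**Theorem 5.** Consider a nondegenerate network.

(a) If it is protected, then Q\*=O(1) with no forecast.

(b) If it is exposed and the next w states are known exactly, then Q\*=Θ(L) for w≤cL, and Q\*=O(1) for w≥CL.

(c) For a fixed signal law and w=∞, the ratio Q\*/L tends to

$$\nu_Y=\inf\big\{|q|:\ q\in\mathbb R_+^{\mathcal P},\ \ u\cdot q\ge1\text{ for all }u\in\mathbb R_+^{\mathcal P}\text{ with }\Lambda_Y(u)>0\big\}.$$

If the network is exposed and every state has positive posterior probability almost surely, then ν_Y>0. A constant signal gives the exact constant for online control.

(d) If it is monotone, then for every slotwise forecast

$$Q^*=\sum_{i\in\mathcal P}F^i(L)+O(\sqrt{L\ln L}).$$

The proofs use the classical Lundberg bound repeatedly. It states that the supremum of a random walk with bounded i.i.d. steps of negative mean has an exponential tail. The same holds for a compound Poisson process with linear drift, bounded jumps and negative mean.

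## 3. Proof of Theorem 1

### Accounting

Flow balance gives

$$\sum_{n\le N}d_n=S_N+\sum_{n\le N}I_n-Q_N .\tag{2}$$

So ⟨I⟩≤ε implies feasibility. Conversely, Q rises by at most b per slot, which gives ∑_{n≤N}Q_n ≥ Q_N²/(2b). If ⟨Q⟩<∞, it follows that EQ_N=O(√N). Hence

$$\text{every feasible policy with }\langle Q\rangle<\infty\text{ has }\langle I\rangle\le\varepsilon.\tag{3}$$

Let Z_n=(M_n−Q_n)⁺. This is the future waste that is already unavoidable. Put x_n=Q_{n−1}+ξ_n−d_n. Since M_n≥0, we have Z_n+I_n=(M_n−x_n)⁺. Since M_{n−1}=(M_n−ξ_n)⁺, we have Z_{n−1}=(M_n−x_n−d_n)⁺. Thus, for any d_n≥0,

$$Z_n-Z_{n-1}+I_n=(M_n-x_n)^+-(M_n-x_n-d_n)^+\le d_n1\{M_n>x_n\}.\tag{4}$$

Also P(M_0>x) ≤ ∑_{t>x/b}P(S_t≤0). So (A) gives E(M_0−x)⁺ ≤ C exp(−cx^α) for x≥0.

**Lemma 6.** Let U_n be stationary, adapted and ℤ₊-valued, with P(M_0>U_0)≤ε/b. Then Q\* ≤ EŪ_0.

*Proof.* Take d_n = min{a_n, (Q_{n−1}+ξ_n−U_n)⁺}. If d_n>0, then x_n≥U_n. So the right side of (4) has mean at most ε. Summing gives E∑_{n≤N}I_n ≤ EM_0+Nε, and the policy is feasible.

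If d_n<a_n, then x_n≤U_n. Otherwise x_n=Q_{n−1}−s_n. Thus Q_n ≤ max(U_n, Q_{n−1}−s_n), and Q_n≤Ū_n by induction. ∎

Taking U=V^{ε/b} proves the upper bound.

### Truncation

Let s(k)=s_{−k+1}+…+s_0. For any stationary U≥0,

$$E(U_{-k}-s(k))^+\le E(U_0-\kappa k)^++\kappa k\,P(s(k)\le\kappa k).\tag{5}$$

Write V=V^δ. Markov's inequality gives P(V_0>x) ≤ P(M_0>x)/δ. Define

$$\tilde V_n=\min\Big\{T,\ \max_{0\le k\le T}(V_{n-k}-s_{n-k+1}-\dots-s_n)\Big\}.$$

Then

$$\bar V_0\le\tilde V_0+\sum_{k=0}^{T}(V_{-k}-T)^++\sum_{k>T}(V_{-k}-s(k))^+.$$

By (5), the two sums have total mean at most Cδ⁻¹exp(−cT^α). We can therefore choose the constant in T so that

$$\sum_{t>T}P(S_t\le0)\le\varepsilon^3,\qquad\text{and}\qquad \Phi(\delta)\le E\tilde V_0+\varepsilon\ \text{ for all }\delta\ge\varepsilon/b.\tag{6}$$

### Lower bound

Take a feasible policy with ⟨Q⟩<∞. Adjoining its seed to 𝒢_n changes no posterior.

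Suppose that Q_n<M_n and that the maximum defining M_n is attained at some t≤T. Then a token is wasted in (n,n+T], because otherwise Q_{n+t} ≤ Q_n−M_n < 0. By (3) and (6),

$$\langle1\{Q<M\}\rangle\le(T+1)\varepsilon.\tag{7}$$

On the 𝒢_n-measurable event {Q_n<V_n}, we have P(M_n>Q_n|𝒢_n)>δ. Hence

$$\langle1\{Q<V\}\rangle\le(T+1)\varepsilon/\delta.\tag{8}$$

We always have Q_n ≥ Q_{n−k}−s_{n−k+1}−…−s_n. So Q_n≥Ṽ_n unless Q_{n−k}<V_{n−k} for some 0≤k≤T. It follows that

$$\langle Q\rangle\ge E\tilde V_0-T(T+1)^2\varepsilon/\delta .$$

Take δ=T⁴ε and apply (6). ∎

## 4. Proofs of Theorem 2 and Corollary 3

The next lemma uses only that the forecast is slotwise and that ξ_0 is an integer with |ξ_0|≤b and mean m>0.

**Lemma 7.** We have 0≤F(L)≤CL. Moreover, there is Δ=C√(L ln L) such that

$$P(|V_0^\delta-F(L)|>\Delta)\le L^{-10}\qquad\text{whenever }|\ln(1/\delta)-L|\le10\ln L .$$

The constants depend only on b and m.

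*Proof.* **Regularity of F.** Jensen's inequality and Hoeffding's lemma give Λ_k(m/b²) ≤ −m²/(2b²). So we can choose T=⌈CL⌉ such that the first bound in (6) holds, and such that F_t(ℓ)≤0=F_0(ℓ) for all t>T and ℓ≤2L.

Since |Λ_k(θ)|≤bθ, each F_t takes values in [−bt,bt]. It is concave and nondecreasing on [0,∞), so its slope on [L/2,∞) is at most 4bt/L. Hence F is C-Lipschitz on [L/2,2L], and 0≤F(L)≤bT.

**Concentration.** Given 𝒢_0, the variables ξ_1,ξ_2,… are independent. The random functions

$$g_k(\theta)=\theta^{-1}\ln E[e^{-\theta\xi_k}\mid\mathcal G_0]$$

are independent over k. They take values in [−b,b], are nondecreasing, and extend continuously to [0,∞].

For each t≤T, choose O(T) points of [0,∞], including both endpoints, between which ∑_{k≤t}Eg_k rises by at most 1. Apply Hoeffding's inequality at these points and monotonicity between them. With probability at least 1−L⁻¹⁰/2, the sum ∑_{k≤t}g_k(θ) is within C√(L ln L) of its mean for all t≤T and all θ.

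Put ψ_t(θ)=ln E[e^{−θS_t}|𝒢_0] and F̂_t(ℓ)=inf_θ (ℓ+ψ_t(θ))/θ. On the event just described,

$$|\hat F_t(\ell)-F_t(\ell)|\le C\sqrt{L\ln L}\qquad(t\le T,\ \ell\ge0).\tag{9}$$

**Upper bound on V.** Chernoff's bound gives P(−S_t>F̂_t(ℓ)|𝒢_0) ≤ e^{−ℓ}. Take ℓ=ln(2T/δ) and sum over 1≤t≤T; the total is at most δ/2. By Markov's inequality,

$$P(S_t\le0\text{ for some }t>T\mid\mathcal G_0)\le\delta/2$$

outside an event of probability 2ε³/δ ≤ L⁻¹⁰/2. Outside that event, V_0^δ ≤ max_{t≤T}F̂_t(ℓ).

**Lower bound on V.** Now take ℓ=ln(1/δ)−4, and fix 1≤t≤T. Tilt the conditional law of (ξ_1,…,ξ_t) by e^{−θS_t}. The result ν is a product measure. Under it −S_t has mean ψ_t′(θ), and its relative entropy with respect to the conditional law is θψ_t′(θ)−ψ_t(θ).

If this entropy equals ℓ for some θ, use that θ. The mean is then at least F̂_t(ℓ). Otherwise the entropy is below ℓ for every θ, and we use θ=ℓ. By convexity the mean is then at least ψ_t(ℓ)/ℓ ≥ F̂_t(ℓ)−1.

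In both cases Hoeffding's inequality gives ν(ℰ)≥1−1/L, where ℰ={−S_t > F̂_t(ℓ)−C√(L ln L)}. The data-processing inequality gives

$$\ell\ge\nu(\mathcal E)\ln\frac1{P(\mathcal E\mid\mathcal G_0)}-\ln2 .$$

Since ℓ≤2L, this implies P(ℰ|𝒢_0) > e^{−ℓ−4} = δ. Hence V_0^δ > F̂_t(ℓ)−C√(L ln L). This is trivially true for t=0 as well.

Both values of ℓ are L+O(ln L). So (9) and the Lipschitz bound finish the proof. ∎

**Proof of Theorem 2.** Assumption (A) holds with α=1. Lemma 7 and (6) give

$$\Phi(\varepsilon/b)\le F(L)+\Delta+T(T+1)L^{-10}+\varepsilon .$$

Lemma 7 also gives Φ(T⁴ε) ≥ EV_0^{T⁴ε} ≥ F(L)−Δ−1. Apply Theorem 1. ∎

**Proof of Corollary 3(a).** Here Λ_k=Λ_Y for k≤w, and Λ_k=Λ for k>w. Both functions are convex, vanish at 0, and have slope −m there. We show that F(L) is within b of the maximum in (1).

For the upper bound, let θ increase to θ_Y when t≤w, and take θ=θ_0 when t>w.

For the lower bound we allow real t, interpolating the sum linearly. Rounding t changes F_t by at most b. There are two terms to attain.

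- *The floor.* Suppose θ_Y<∞, and let β=Λ_Y′(θ_Y)>0. Then Λ_k(θ) ≥ Λ_Y(θ) ≥ β(θ−θ_Y). The choice t=L/(βθ_Y) gives F_t(L)≥L/θ_Y.
- *The linear term.* Suppose x=(L−ιw)/θ_0 exceeds L/θ_Y. The convex function φ(θ)=L+wΛ_Y(θ)−xθ vanishes at θ_0. It is negative at some larger θ: at θ_Y, or at any large θ if θ_Y=∞. So φ′(θ_0)<0. Choose r>0 with φ′(θ_0)+rΛ′(θ_0)=0. By convexity φ+rΛ≥0 everywhere, which says that F_{w+r}(L)≥x. ∎

**Proof of Corollary 3(b).** Given the forecast, future slots are independent, and each is a token with probability at least cη. So P(M_0≥j|𝒢_0) ≥ (cη)^j, and Theorem 1 gives Q\* ≥ cL/ln(1/η)−2. Also (7) gives Q\* ≥ P(M_0≥1)−o(1). Together these prove the lower bound.

For the upper bound, let Y_k=±1 be the displayed symbol and let χ_k indicate a flip. Put M̂_n = sup_{t≥0}∑_{k=1}^t (m/4−Y_{n+k}). Then

$$M_0\le\hat M_0+\sup_{t\ge0}\sum_{k=1}^t(2\chi_k-m/4).$$

For θ=½ln(1/η) and small η, we have E exp(θ(2χ_k−m/4)) ≤ 2η^{m/8} ≤ 1. By the supermartingale maximal inequality, the last supremum exceeds L/θ with probability at most ε. So Lemma 6 applies to U_n=⌈M̂_n+L/θ⌉.

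For η≤1/4 we have EY_k≥m/2, so M̂_0 has an exponential tail uniformly in η. Summing (5) for M̂ over k gives EŪ_0 ≤ L/θ+C. ∎

## 5. Proof of Theorem 4

Let t_n be the event times. Extend the i.i.d. gaps and event types to n∈ℤ, with t_0=0. The added past acts only as independent randomness. Treat each event as a slot, and let 𝒢_n contain the input up to time t_n+W. This is the model of §2.1 with b=1 and ε=(1−λ)/(λ+μ). All constants below depend only on p.

Put ρ=μ/λ. We have ⌈ln ε/ln ρ⌉=K+O(1). A bounded change in K does not affect the argument, so we take K to be this integer. Then ρε<ρ^K≤ε. Write G=E(K−Σ)⁺.

Let A(r,t] be the number of arrivals in (r,t], and let S(r,t] be arrivals minus tokens. Put Σ_n=S(t_n,t_n+W]. Then

$$M_n=\max(M_n^W,\ M_n'-\Sigma_n),\tag{10}$$

where M_n^W is the drawdown inside the window and M_n′ is the drawdown from time t_n+W. The variable M_n′ is independent of 𝒢_n. By gambler's ruin, P(M_n′≥j)=P(M_n≥j)=ρ^j. In particular EM_0=μ/(λ−μ), which tends to (1−p)/p.

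### Upper bound in (a)

By (10), Lemma 6 applies to U_n=max(M_n^W, K−Σ_n). We bound Ū_0.

First, M_{n−1}≤M_n+s_n, so M̄_0=M_0. Second, if t_{−k}=−r, then

$$K-\Sigma_{-k}-s(k)=K-\Sigma_0+S(W-r,W]-A(-r,0].$$

The sum of the last two terms is at most

$$B=\sup_{r\ge0}\{S(W-r,W]-(\lambda-\mu/2)r\}+\sup_{r\ge0}\{(\lambda-\mu/2)r-A(-r,0]\}.$$

Apart from the single event at time 0, each process in braces is compound Poisson with drift, and has mean −μr/2. So B has an exponential tail, uniformly in λ and W. Therefore

$$Q^*\le EM_0+E(K-\Sigma_0+B)^+\le G+C.\tag{11}$$

### Lower bound in (a)

Assume W>0. The case W=0 then follows by monotonicity, letting W decrease to 0. Take a feasible policy with ⟨Q⟩<∞.

Let X(t) be the queue length at time t+W that would result from the decisions made up to time t, if all later jobs were admitted. The waste inside the window is at most M_n, so

$$Q_n+\Sigma_n\le X(t_n)\le Q_n+\Sigma_n+M_n.\tag{12}$$

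In the controller's filtration, X rises by one at rate λ, and falls by one at rate μ when positive. At each diversion it falls by at most one. It has no other jumps.

Here the middle expression in (4) equals d_n1{M_n>Q_n}. By (10) and (12), M_n′>X(t_n) implies M_n>Q_n. So this expression has conditional mean at least d_nρ^{X(t_n)+1}. Summing (4), and using (3) and EZ_N≤EM_0, gives

$$\langle d_n\,\rho^{X(t_n)-K}\rangle\le\rho^{-2}.\tag{13}$$

Let h(x)=ρ^{(x−K)/2}, which is bounded on ℤ₊. The birth-and-death generator applied to h is at most −γh, where γ=(√λ−√μ)². A diversion at t_n raises h(X) by at most h(X(t_n)) ≤ 1+ρ^{X(t_n)−K}. Dynkin's formula at the integrable stopping time t_N gives

$$\gamma E\int_0^{t_N}h(X(t))\,dt\le h(0)+E\sum_{n\le N}d_n\big(1+\rho^{X(t_n)-K}\big).$$

By (13), the integrals J_n of h(X(t)) over [t_n,t_{n+1}) satisfy ⟨J⟩≤C.

We now pass from time averages to event averages. Let τ_n=t_{n+1}−t_n and A_n=A(t_n+W,t_{n+1}+W]. Optional stopping gives EA_n=λEτ_n≤1. Put D_n=(K−X(t_n)−A_n)⁺. On [t_n,t_{n+1}) we have (K−X(t))⁺≥D_n, so τ_nD_n³≤CJ_n.

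For all D≥0 and τ>0 we have D ≤ τD³+τ^{−1/2}. The exponential variable τ_n has Eτ_n^{−1/2}≤C. Hence ⟨D⟩≤C. Finally, (12) and Q_n≥0 give

$$Q_n\ge(K-\Sigma_n)^+-D_n-A_n-M_n .$$

So ⟨Q⟩≥G−C.

### Part (b)

By monotonicity we may assume x>0. Replacing λ by 1 in Σ changes G by at most (1−λ)W=o(1), so we make this replacement. Then Σ has mean pW and variance v=(2−p)W. Put z=(pW−K)/√v, so that z² ~ (x/x_c)² ln K.

Cramér's moderate deviation theorem states that ln P(Σ≤pW−z′√v) ~ −z′²/2 when z′→∞ and z′=o(√W). It gives

$$G\ge\sqrt K\,P(\Sigma\le K-\sqrt K)=K^{(1-x^2/x_c^2)/2+o(1)}.$$

The inequality G ≤ θ⁻¹E e^{θ(K−Σ)}, with θ=z/√v, gives an upper bound of the same form.

If x<x_c, then G→∞ and part (a) applies.

If x>x_c, then G→0 and Σ_0−K→∞ in probability. Since B is uniformly integrable,

$$E(K-\Sigma_0+B)^+\le G+E\big[B\,1\{\Sigma_0<K+B\}\big]\to0 .$$

So (11) gives limsup Q\* ≤ (1−p)/p. Conversely, (7) gives Q\* ≥ E min(M_0,T)−T(T+1)ε, which tends to (1−p)/p. ∎

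## 6. Proof of Theorem 5

### 6.1 Preliminaries and a lower bound

Let r_n≥0 be the excess of f_n+y·z_n over its minimum in state ω_n. Let I_n=(Q_{n−1}+z_n)⁻. Then

$$E\sum_{n\le N}f_n=Nf^*+E\sum_{n\le N}(r_n-y\cdot z_n),\qquad \sum_{n\le N}z_n=Q_N-Q_0-\sum_{n\le N}I_n.\tag{14}$$

In upper bounds we may add fictitious jobs to the queues. This leaves costs unchanged, and the real queues are no longer than the simulated ones. Enlarge 𝒵(ω) by allowing up to β fictitious jobs in each unpriced queue, where β exceeds every |z| in the original model. Redefine ξ^u accordingly. Nothing changes for u supported on 𝒫.

For large β,

$$E\xi^u(\omega_0)\ge c\|u\|\quad\text{for all }u.\tag{15}$$

To see this, suppose first that u≠0 and u_i≤0 for all i∉𝒫. Then −u is a feasible direction at y, and the derivative of g in this direction is −Eξ^u. This is negative, because g is piecewise linear and its maximizer is unique. For any other u, the enlargement adds β∑_{i∉𝒫}u_i⁺>0 to ξ^u. So the open sets {u : Eξ^u>0} increase with β and cover the unit sphere. Compactness gives (15).

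**Lemma 8.** Take a feasible policy with ⟨|Q|⟩<∞, and let q̄ be a limit point of N⁻¹∑_{n≤N}EQ_n. For every nonzero integer vector u≥0 supported on 𝒫,

$$u\cdot\bar q\ge F^u(L)-C_u\sqrt{L\ln L}.$$

*Proof.* As in §3, E|Q_N|=O(√N). So (14) gives ⟨r+y·I⟩≤ε. Call a slot bad if r_n+y·I_n>0. Positive values of this quantity are bounded below, so bad slots have frequency at most Cε. In every other slot, u·Q increases by at most ξ^u(ω_n).

Define M and V from the sequence ξ^u(ω_n), which has positive mean by (15). If u·Q_n<M_n, a bad slot occurs by the time the drawdown is attained. The argument for (7) and (8), with T=O(L) and δ=L³ε, therefore gives ⟨1{u·Q<V}⟩ ≤ C_uL⁻². Lemma 7 completes the proof. ∎

### 6.2 Steering with efficient actions

A *gauge* is a function Ψ that is positively homogeneous of degree one, and is positive and C¹ away from 0. The set 𝒰={−∇Ψ(e) : e≠0} is compact, and by Euler's identity it excludes 0.

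Fix γ>0, and divide time into blocks of B slots. The *tracker* receives requested increments v_n with ‖v_n‖≤γ. Its error is e_n=∑_{k≤n}(z_k−v_k). At the start of each block it computes u=−∇Ψ(e) from the current error, taking any u∈𝒰 if e=0. Throughout the block it picks z_n∈𝒵(ω_n) maximizing u·z_n.

Define Γ_0=0 and

$$\zeta_j=1-\min_{u\in\mathcal U}\sum_{n\in\text{block }j}\big(\xi^u(\omega_n)-\gamma\|u\|\big),\qquad \Gamma_j=(\Gamma_{j-1}+\zeta_j)^+ .$$

**Lemma 9.** For every sequence of states and requests, Ψ(e_n) ≤ R_n := C+Γ_{⌊n/B⌋}.

*Proof.* Within a block the error moves a bounded distance, so Ψ changes by at most a constant C_1. The gradient of Ψ is continuous and homogeneous of degree zero. So there is C_0 such that, if a block starts with Ψ(e)≥C_0, the first-order expansion of Ψ over the block has error at most 1. In that case Ψ increases over block j by at most ζ_j.

By induction, Ψ≤C_0+C_1+Γ_j at the end of block j. Take C=C_0+2C_1. ∎

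The bound R_n depends only on ω_1,…,ω_n and not on the requests. It can therefore be forecast, and we can build up the queues in advance to cover it. If Eζ_j<0, then P(R_n>x)≤Ce^{−cx} uniformly in n.

The *standard tracker* uses Ψ=‖·‖, a value of γ below the constant in (15), and B large. The law of large numbers for the empirical distribution of states then gives Eζ_j<0.

**Lemma 10.** Fix a tracker with Eζ_j<0. Let q∈ℝ₊^𝒫 satisfy −e^i≤q_iΨ(e) for all e and all i∈𝒫. Fix a sufficiently small σ>0. Let J_k≥0 be random variables with uniformly exponential tails, such that

$$H_n=\sup_{k\ge0}\,(J_k-\sigma|k-n|)$$

is known at time n. Suppose that P(R_k−J_k>x) ≤ Ce^{−θ(x+x_0)} for all k and all x≥0. Then

$$Q^*\le|q|\,(L/\theta-x_0)^++C .$$

*Proof.* We have H_n≥J_n and |H_n−H_{n−1}|≤σ. Also EH_n ≤ ∑_k E(J_k−σ|k−n|)⁺ ≤ C.

Put ε′=ε/(1+y·q). Request

$$v_n^i=q_i(H_n-H_{n-1}-\varepsilon')\quad(i\in\mathcal P),\qquad v_n^i=-\sigma\quad(i\notin\mathcal P).$$

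For small σ and ε these requests have norm at most γ. All actions are efficient, and E‖e_N‖≤C. So (14) gives ⟨f⟩=f\*+ε′y·q, and the policy is feasible.

Now use Q_n^i=max_{0≤k≤n}∑_{j=k+1}^n z_j^i. For i∉𝒫 it gives

$$Q_n^i\le CR_n+\max_{k\le n}\{CR_k-\sigma(n-k)\},$$

which has bounded mean. For i∈𝒫 it gives

$$Q_n^i\le CR_n+q_iH_n+q_i\max_{k\le n}\{R_k-J_k-\varepsilon'(n-k)\}.$$

For any x≥0, the last maximum has mean at most

$$x+\sum_{j\ge0}Ce^{-\theta(x+x_0+\varepsilon'j)}\le x+C\varepsilon^{-1}e^{-\theta(x+x_0)}.$$

Take x=(L/θ−x_0)⁺. ∎

### 6.3 Part (b)

Use the standard tracker, with q=(1,…,1) and J_k=min(R_k,σw). Terms with k>n+w cannot attain the supremum in H_n, so H_n is known at time n. Lemma 10 applies with θ=c and x_0=σw. It gives

$$Q^*\le C+C(L-cw)^+\qquad\text{for every }w\ge0 .$$

This proves both upper bounds.

If the network is exposed, strict separation gives a state ω and a vector u≥0 supported on 𝒫 with ξ^u(ω)<0. After perturbing and scaling, u is an integer vector. The proof of Corollary 3(a) gives F^u(L)≥cL−Cw−C. Lemma 8 now gives the lower bound.

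### 6.4 Part (c)

For the vector u just found and a signal with full-support posteriors, Λ_Y(θu)/θ tends to −min_ω ξ^u(ω)>0. This proves the assertion that ν_Y>0.

**Lower bound.** Let u∈ℝ₊^𝒫 be rational with Λ_Y(u)>0. The positive root of θ↦Λ_Y(θu) is less than 1. Scale u to an integer vector, and apply Lemma 8 and the proof of Corollary 3(a). This gives u·q̄≥L−o(L).

So every limit point q of q̄/L, as ε→0, satisfies u·q≥1. By continuity of Λ_Y, the same holds for real u with Λ_Y(u)>0. Hence liminf Q\*/L≥ν_Y.

**Choice of gauge.** By (15), Λ_Y(u) ≤ −c‖u‖+C‖u‖². So O={Λ_Y<0}∪{0} is an open set, and ν_Y<∞.

Let q⁰ be feasible in the definition of ν_Y. For η>0 put q=(1+η)q⁰+η(1,…,1), and let

$$\mathcal K=\{u\in\mathbb R_+^{\mathcal P}:u\cdot q\le1\}.$$

For nonzero u∈𝒦 we have (1+η/2)u·q⁰<1, so Λ_Y((1+η/2)u)≤0. Along the ray through u, the function Λ_Y is convex and has negative slope at 0. Hence Λ_Y(u)<0. Thus the compact set 𝒦 lies in O.

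For r>0 and s≥2, define the gauge

$$\Psi(e)=\Big(\sum_{i\in\mathcal P}\big((-e^i/q_i)^+\big)^s+r^s\|e\|^s\Big)^{1/s}.$$

It satisfies −e^i≤q_iΨ(e). Differentiating shows that each vector in 𝒰 lies within distance r of (|𝒫|+1)^{1/s}𝒦. So 𝒰⊂O∖{0} when r is small and s is large. Choose γ so small that

$$\max_{u\in\mathcal U}\big(\Lambda_Y(u)+\gamma\|u\|\big)<0 .\tag{16}$$

**Upper bound.** Let 𝒴 be the σ-field of all signals, which is known from the start. Put ζ̂_j=ln E[e^{ζ_j}|𝒴]. These variables are bounded and i.i.d.

We claim that Eζ̂_j<0 for large B. Given η′>0, the Lipschitz continuity of ξ^u in u provides a finite set 𝒰′⊂𝒰, independent of B, such that

$$\frac{\hat\zeta_1}B\le\eta'+\frac{1+\ln|\mathcal U'|}B+\max_{u\in\mathcal U'}\frac1B\sum_{n=1}^B\Big(\ln E[e^{-\xi^u(\omega_n)}\mid Y_n]+\gamma\|u\|\Big).$$

For small η′, the claim follows from (16) and the law of large numbers. Jensen's inequality then gives Eζ_j<0 as well.

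Put J_k=ln E[e^{R_k}|𝒴]≥0, and write Eζ̂_j=−2c_1. Then

$$E[e^{\Gamma_j}\mid\mathcal Y]\le\sum_{i=0}^je^{\hat\zeta_{i+1}+\dots+\hat\zeta_j}\le C\exp\Big(\max_{0\le i\le j}\sum_{l=i+1}^j(\hat\zeta_l+c_1)\Big).$$

So the J_k have uniformly exponential tails. Also E e^{R_k−J_k}=1, so Lemma 10 applies with θ=1 and x_0=0. It gives Q\*≤|q|L+C. Let ε→0, then η→0, and take the infimum over q⁰.

### 6.5 Part (d)

The lower bound is Lemma 8, summed over the priced unit vectors.

For the upper bound, let T=O(L) and Δ be large enough for the first bound in (6) and for Lemma 7, for every ξ^i with i∈𝒫. Put δ=ε/L. Write F^i=F^i(L) for i∈𝒫, and F^i=0 otherwise. Start queue i with q_i=⌈F^i+2Δ⌉ fictitious jobs.

**The policy.** Run the standard tracker, but regard its choices z_n⁰ as proposals. Its error e_n is computed from the proposals. Declare an *alarm* in slot n if either of the following holds:

- R_n>Δ;
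- for some i∈𝒫, the drawdown of ξ^i over the next T slots exceeds F^i+Δ with posterior probability greater than δ.

Alarms do not depend on the actions taken. By Lemma 7 and the tail bound on R_n, each has probability at most CL⁻¹⁰.

If there is no alarm, play z_n⁰. If there is an alarm, play the efficient action that maximizes all priced coordinates. In that case add just enough fictitious jobs to the unpriced queues that z_n≥z_n⁰.

Put D_n=Q_n−q−e_n, and request v_n=−min(D_{n−1},σ) coordinatewise, for a small fixed σ. Then D_0=0 and

$$D_n=(D_{n-1}-\sigma)^++(z_n-z_n^0)+I_n\ge0.\tag{17}$$

In a slot with no alarm,

$$Q_{n-1}^i+z_n^i=q_i+e_n^i+(D_{n-1}^i-\sigma)^+\ge F^i+\Delta.\tag{18}$$

In particular I_n=0 in such a slot.

**Feasibility.** Apply (4) to a priced queue i, with d_n=ξ^i(ω_n)−z_n^i∈[0,C]. This d_n vanishes during alarms. By (18), the definition of an alarm, and (6), the right side of (4) has mean at most C(δ+ε³). Hence ⟨y·I⟩≤ε. All actions are efficient, so (14) gives feasibility.

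**Queue length.** It remains to show that E|D_n|≤C. The last two terms of (17) are bounded and vanish outside alarms. So each coordinate of D_n is at most

$$\sigma+\max_{0\le k\le n}\big\{C\cdot\#(\text{alarms in }(n-k,n])-\sigma k\big\}.$$

Let p_k be the supremum, over intervals of k slots, of the probability of at least σk/C alarms. Then E|D_n| ≤ C+C∑_k kp_k.

For k≤L³, Markov's inequality gives p_k≤CL⁻¹⁰.

For k>L³, write Γ_j as a maximum of backward sums, and keep only sums of at most √k blocks. This changes one of the k alarms with probability at most Ck·exp(−c√k), and it can only remove alarms. Each modified alarm depends only on slots within distance C√k. Split the modified alarms into O(√k) residue classes, each consisting of at least c√k independent variables. Hoeffding's inequality in each class gives p_k ≤ Ck·exp(−c√k).

Thus ∑kp_k≤C, and ⟨|Q|⟩≤|q|+C, as required.

### 6.6 Part (a)

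With fictitious jobs included, the convex hull of each 𝒵(ω) contains a vector h(ω)≥0. Since increments are integers, we may take the mixing weights rational. So for each ω there is a periodic sequence in 𝒵(ω) whose k-th partial sum is kh(ω)+O(1).

Divide time into rounds. A round ends as soon as every state ω has occurred ⌈Bπ_ω⌉ times. Call the first ⌈Bπ_ω⌉ occurrences of each ω *regular*, and the other slots *spare*. The rounds are i.i.d., and their lengths have exponential tails. The time to fill each quota has mean B+O(1) and variance O(B). So a round has O(√B) spare slots on average.

Run the Euclidean tracker on the regular slots only, with one block per round and γ below the constant in (15). For large B every block has ζ_j<0, so the tracking error is bounded by a constant. In spare slots, follow the periodic sequences.

Maintain a vector D_n≥0 with D_0=0. In a spare slot, add h(ω_n) to it. In a regular slot, request v_n=−min(D_{n−1},σ) and add v_n to it. Here σ>0 is small and does not depend on B.

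Then ∑_{k≤n}z_k=D_n+O(1). Hence Q_n≤D_n+O(1), and (14) gives ⟨f⟩≤f\*.

Over one round, each coordinate of D satisfies

$$D'\le(D-\sigma B)^++C\cdot\#(\text{spare slots}).$$

For large B this is a Lindley recursion with negative drift and finite variance. So the values D^{(j)} at the ends of rounds have bounded mean.

Let ℓ_j be the length of round j, which is independent of D^{(j−1)}. The first N slots lie within the first N rounds, so

$$\sum_{n\le N}E|D_n|\le\sum_{j\le N}E\big[\ell_j(|D^{(j-1)}|+C\ell_j)\big]\le CN .$$

Thus one online policy has cost at most f\* and finite mean queue length. This completes the proof of Theorem 5. ∎

## 7. What remains open

Theorem 1 compares slacks that differ by a polylogarithmic factor. For slotwise forecasts that difference is absorbed in the error term of Theorem 2, and Theorem 4 avoids it. For non-monotone networks we have found the exact constants at horizons 0 and ∞, but only the order of the critical window. We have not treated degenerate networks or heavy-tailed input.
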